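# Median coupling and the equivalence of chaos synchronization in driven and autonomous systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ chaotic maps, each coupled independently with probability $p$ and strength $\epsilon$ to a shared field. It has been proposed that they synchronize under the condition for a single driven map, $\Lambda_x=\lambda_f+p\ln(1-\epsilon)<0$, whether the field is external or is computed from the maps. We prove that $\Lambda_x$ is in general only a lower bound for the transverse exponent. The median of an odd number of maps attains this bound exactly. Every other symmetric average of order statistics, including the mean field, misses it. If the median is computed from a random sample of $q\le N/2$ maps, the exponent exceeds $\Lambda_x$ by an amount of exact order $q^{-1/2}$ for large $q$, uniformly in $N$. For tent maps these bounds give global, almost sure criteria for synchronization of the nonlinear system.

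## I. Introduction

Identical chaotic units can be brought onto one orbit by a signal that they share (Pecora & Carroll 1990, Pikovsky *et al.* 2001). The signal may come from outside, as in a driven system, or from the units themselves, as in globally coupled maps (Kaneko 1990). An individual unit cannot distinguish the two sources. This observation has been used to describe autonomous systems by means of one driven map (Parravano & Cosenza 1998).

Cosenza, Alvarez-Llamoza & Paredes (2010) applied the analogy to maps that receive the signal with probability $p$. They derived the stability condition
$$\Lambda_x=\lambda_f+p\ln(1-\epsilon)<0\tag{1}$$
when all maps receive the signal at the same times. They then argued that the analogy extends to heterogeneous reception, both for a drive and for the mean of $q$ randomly chosen maps, whatever the value of $q$. Paredes *et al.* (2013) reported numerical support in a closely related model. We know of no published proof or disproof for the heterogeneous autonomous system.

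There is a reason for caution. Takeuchi *et al.* (2011) argued, by a Fokker–Planck analysis and simulations, that a mean field raises the largest Lyapunov exponent of a population above that of a single forced unit; see also Velasco *et al.* (2021). Their work concerns the unsynchronized state and linear coupling. It leaves open whether some other endogenous field can avoid the shift.

In this paper we show that such a field exists, that it is optimal, and how much of the population it must read. Write $\Lambda$ for the transverse exponent.

1. Every field that stays within the range of the population has $\Lambda\ge\Lambda_x$. An unrestricted field gains at most $O(1/N)$, with high probability, over times exponentially long in $N$.
2. The median of an odd population has $\Lambda=\Lambda_x$. Every symmetric average of two or more order statistics has $\Lambda>\Lambda_x$.
3. The median of a random sample of $q$ maps satisfies, for large $q$ and all $N\ge2q$,
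$$c\,q^{-1/2}\le\Lambda-\Lambda_x\le C\,q^{-1/2}.$$

Our lower bound adapts the entropy inequality of Furstenberg (1963); for quantitative versions in other settings see Bedrossian *et al.* (2022) and Gorodetski & Kleptsyn (2022). Our upper bound uses the picture of random walks above a moving wall from Takeuchi *et al.* (2011), together with random series of the type studied by Kesten (1973). Limits on stabilizing one system through an unreliable actuator are due to Ranade & Sahai (2019). Median updates are known in distributed consensus, where each agent draws its own sample (Doerr *et al.* 2011).

Section II defines the systems. Arbitrary fields are treated in Sec. III, the median in Sec. IV, and other coupling functions in Sec. V. Section VI deals with the median of a sample and Sec. VII with tent maps. Section VIII concludes.

## II. Single driven map and heterogeneous coupling

Fix $0<p,\epsilon<1$ and $N\ge2$, and put $\alpha=1-\epsilon$. Let $\xi^i_t$ be independent Bernoulli variables of mean $p$, and let $a^i_t=1-\epsilon\xi^i_t\in\{\alpha,1\}$. Element $i$ is *coupled* at time $t$ if $\xi^i_t=1$. The system is
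$$x^i_{t+1}=a^i_tf(x^i_t)+(1-a^i_t)H_t .\tag{2}$$

Let $y_{t+1}=f(y_t)$ be an orbit with finite Lyapunov exponent $\lambda_f$. In the driven system $H_t=f(y_t)$. A small deviation from $y_t$ is then multiplied by $a^i_tf'(y_t)$, which gives Eq. (1). If all elements shared the same $\xi_t$, any field would cancel from their differences and Eq. (1) would again follow. Only independent reception is therefore at issue.

In the autonomous system, a set $Q_t$ of $q$ elements is drawn uniformly and independently at each time. Let $z_{(1)}\le\dots\le z_{(q)}$ be the values $f(x^j_t)$, $j\in Q_t$. We consider the *rank-weighted* coupling functions
$$H_t=\sum_{k=1}^q w_kz_{(k)},\qquad w_k=w_{q+1-k}\ge0,\qquad\sum_kw_k=1 .\tag{3}$$
They include the partial mean field $w_k=1/q$ of Cosenza *et al.* (2010), trimmed means, and the median. For even $q$ the median is the midpoint of the two central values.

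These functions are Lipschitz, nondecreasing in each variable, and commute with every affine map of the line. Hence a first-order deviation of $x^i_t$ from $y_t$ has the form $(f^t)'(y_0)\,u^i_t$, where
$$u^i_{t+1}=h_t+a^i_t(u^i_t-h_t)\tag{4}$$
and $h_t$ is the function (3) evaluated on $u_t$. Any other field gives Eq. (4) as well, with $h_t$ its first-order deviation from $f(y_t)$ in the same units.

Let $D_t=\max_iu^i_t-\min_iu^i_t$, with $D_0>0$. Define the transverse exponents
$$\Lambda^-=\lambda_f+\liminf_{t\to\infty}\frac{\ln D_t}{t},\qquad \Lambda^+=\lambda_f+\limsup_{t\to\infty}\frac{\ln D_t}{t}.$$
For linear coupling and almost every $u_0$, both equal the usual largest transverse Lyapunov exponent.

Two elementary facts will be used repeatedly. First, every element moves toward $h_t$ without crossing it. Second, if the elements are renumbered at each time in a way determined by the past, the pairs $(\xi_t,Q_t)$ remain independent with the same law. Ties in rank are broken by index.

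Positive constants $c,C$ may change from line to line. Unless stated otherwise they depend only on $(p,\epsilon)$, uniformly on compact subsets of $(0,1)^2$. We use Hoeffding's inequalities, also for sampling without replacement (Hoeffding 1963), and the binomial bound $P(X\le EX/2)\le e^{-EX/8}$.

## III. Systems subject to an arbitrary field

Here the field may depend on the whole past and on external signals. Let $\sigma_t$ be the standard deviation of the $u^i_t$.

**Theorem 1.** *(a) If $h_t\in[\min_iu^i_t,\max_iu^i_t]$ is chosen before $\xi_t$ is drawn, then $\Lambda^-\ge\Lambda_x$ almost surely.*

*(b) Let $h_t$ be unrestricted, and allow it to depend on $\xi_t$ as well. For all $T\ge1$ and $\eta>0$,*
$$\frac1T\ln\frac{\sigma_T}{\sigma_0}\ge p\ln\alpha-\frac{2}{\alpha^2N}-\eta$$
*with probability at least $1-CTe^{-cN}-e^{-c\eta^2T}$.*

*Proof.* (a) Let $i$ and $j$ be the largest and smallest elements, and put $\theta=(u^i_t-h_t)/D_t\in[0,1]$. Then
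$$\ln\frac{D_{t+1}}{D_t}\ge\ln\big[\theta a^i_t+(1-\theta)a^j_t\big]\ge\theta\ln a^i_t+(1-\theta)\ln a^j_t .$$
The right side is bounded and has conditional mean $p\ln\alpha$. The strong law for martingale differences gives the claim.

(b) Consider one step, normalized so that $\sum_iu^i=0$ and $\sum_i(u^i)^2=1$. Let $n_1$ elements be coupled, and put $X=\sum_i(\xi^i-p)u^i$, which is the sum of their values. The new variance is at least the part of it that lies within the coupled and uncoupled groups. That part does not involve $h_t$, so
$$\frac{\sigma_{t+1}^2}{\sigma_t^2}\ge\sum_i(a^iu^i)^2-X^2\Big(\frac1{n_1}+\frac1{N-n_1}\Big).$$

Put $v=2X^2/[p(1-p)\alpha^2N]$, whose mean is $2/(\alpha^2N)$. By Hoeffding's inequality, except with probability $Ce^{-cN}$ we have
$$n_1\ge pN/2,\qquad N-n_1\ge(1-p)N/2,\qquad v\le1/2 .$$
The variance ratio is then at least $(1-v)\sum_i(a^iu^i)^2$. Concavity of the logarithm gives
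$$\ln\frac{\sigma_{t+1}}{\sigma_t}\ge\sum_i(u^i)^2\ln a^i-\min(v,1/2).$$
The right side is bounded, with conditional mean at least $p\ln\alpha-2/(\alpha^2N)$. Should $\sigma_t$ vanish after an exceptional step, define the right side using any fixed normalized vector. Azuma's inequality and a union bound over the exceptional steps finish the proof. ∎

Thus, along a given orbit, the single driven map marks the limit of what a shared field can achieve in a large population.

## IV. Autonomous systems with median coupling

Let $N$ be odd and let $H_t$ be the median of all $N$ values. For the nonlinear statement we assume that $f$ is $C^1$ with $f'\ne0$ outside a finite set $S$. With $d(y)=\min\{1,\operatorname{dist}(y,S)\}$, we also assume
$$\Big|\ln\Big|\frac{f'(x)}{f'(y)}\Big|\Big|\le C_f\frac{|x-y|}{d(y)}\ \text{ for }|x-y|\le\frac{d(y)}2,\qquad \ln d(y_t)=o(t).\tag{5}$$
For the map $f(x)=b+\ln|x|$ used by Cosenza *et al.* (2010), this holds on every orbit with finite $\lambda_f$, because $\ln|y_t|=-\ln|f'(y_t)|=o(t)$.

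**Theorem 2.** *For every nonconstant $u_0$, almost surely $\Lambda^-=\Lambda^+=\Lambda_x$.*

*Suppose further that Eq. (5) holds, that $\Lambda_x<0$, and that the initial state of Eq. (2) has median $y_0$ and diameter $\delta$. With probability tending to one as $\delta\to0$, we have $H_t=f(y_t)$ for all $t$, and $x^i_t-y_t\to0$ exponentially for all $i$.*

On this event the autonomous and driven systems have identical trajectories.

*Proof.* No element crosses the median in Eq. (4), so $h_t=h_0$ and
$$u^i_t-h_0=(u^i_0-h_0)\prod_{s<t}a^i_s .\tag{6}$$
The law of large numbers gives the first assertion.

For the second, put $\eta=|\Lambda_x|/3$ and choose $c'>0$ with $d(y_t)\ge c'e^{-\eta t}$ for all $t$. With probability tending to one as $A\to\infty$,
$$\prod_{s<t}a^i_s|f'(y_s)|\le Ae^{-2\eta t}\quad\text{for all }i,t .$$
On this event, suppose that for all $s\le t$ the median of $x_s$ is $y_s$ and $|x^i_s-y_s|\le2A\delta e^{-2\eta s}$. For small $\delta$ these points lie within $d(y_s)/2$ of $y_s$, where $f$ is monotone. Hence $H_t=f(y_t)$, and this is also the median of $x_{t+1}$. By the mean value theorem and Eq. (5),
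$$|x^i_{t+1}-y_{t+1}|\le A\delta e^{-2\eta(t+1)}\exp\Big(\frac{2C_fA\delta}{c'}\sum_{s\ge0}e^{-\eta s}\Big).$$
The last factor is at most $2$ for small $\delta$, which closes the induction. ∎

## V. Autonomous systems with other coupling functions

Two effects raise the exponent of a rank-weighted coupling. The first is averaging. With $a_1,\dots,a_q$ independent copies of $a^i_t$, it is measured by
$$G=p\ln\alpha+E\ln\sum_kw_k/a_k .$$
By Jensen's inequality $G\ge0$, with equality only if a single weight is nonzero. By the symmetry of the weights, that is the median of an odd sample.

The second effect is the fluctuation of the rank of the field. Given a configuration with distinct values, compute the field from two independent samples, and take the expected number of elements strictly between the two results. Let $\mathcal R$ be the infimum of this number over configurations. Let $k_0$ be the least integer with $\alpha^{k_0}\le1/2$, and put
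$$c_1=\frac{p^2(1-p)^2}{4k_0^2},\qquad \mathcal I=\max\{0,\,c_1\mathcal R-2\ln N\},\qquad\gamma_-=p\ln\alpha+\frac{G+\mathcal I}{N-1}.$$

**Theorem 3.** *For every rank-weighted coupling and Lebesgue almost every $u_0$, almost surely $\Lambda^-\ge\lambda_f+\gamma_-$.*

*Proof.* Write one step of Eq. (4) as $u'=F_\omega(u)$, with $\omega=(\xi,Q)$.

*Volume.* The map $F_\omega$ is injective. Indeed, $F_\omega(u)=F_\omega(v)$ means
$$a^i(u^i-v^i)=-(1-a^i)\,[h(u)-h(v)]\quad\text{for all }i .$$
If $h(u)>h(v)$, this forces $u\le v$ in every coordinate, contradicting monotonicity of $h$. By symmetry $h(u)=h(v)$, and so $u=v$.

Where the ordering is constant, $F_\omega$ is a diagonal matrix plus a matrix of rank one. Its determinant is
$$J=\Big(\prod_ia^i\Big)\sum_k\frac{w_k}{a^{(k)}}>0,$$
where $a^{(k)}$ belongs to the sampled element of rank $k$. Thus
$$E\ln J=(N-1)p\ln\alpha+G .$$
Preimages of null sets are null, so for almost every $u_0$ ties never occur. Since $F_\omega$ commutes with adding constants, it induces an injective map with the same Jacobian on the $(N-1)$-dimensional space of configurations modulo constants.

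*Information.* We construct a positive function $\phi(u',\xi)$, with bounded logarithm, such that
$$E_\xi\,\phi(u',\xi)\le1\ \text{ for fixed }u',\qquad E_\omega\ln\phi(F_\omega u,\xi)\ge\mathcal I\ \text{ for tie-free }u.\tag{7}$$
If $\mathcal I=0$, take $\phi=1$. Otherwise put $\theta=2p(1-p)/k_0$, and let $\phi$ be the average of
$$\exp\Big[\theta\sum_{i\in A}(\xi^i-p)-\frac{\theta^2|A|}8\Big]$$
over all sets $A$ of elements with consecutive ranks in $u'$, including the empty set. There are at most $N^2$ such sets. Hoeffding's lemma gives the first part of Eq. (7).

For the second part, fix $u$ and the field $h$. Choose a side of $h$ and a length $l$. On that side let $j$ elements have distance in $(0,l]$ from $h$, and let $\nu$ of them have distance in $(\alpha l,l]$.

Let $A$ be the set of elements on that side whose distance after the step is in $(0,\alpha l]$. It consists of the $j-\nu$ inner elements and the coupled ones among the other $\nu$. Hence $|A|\le j$ and $E_\xi\sum_{i\in A}(\xi^i-p)=p(1-p)\nu$. Keeping only this term of the average, or only the empty set, gives
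$$E_\xi\ln\phi\ge\Psi(h)-2\ln N,\qquad\Psi(h)=\max_{\text{side},\,l}\Big[\theta p(1-p)\nu-\frac{\theta^2j}8\Big]_+ .$$

Now let $m$ elements lie strictly between two field values $h<h'$. At least $m/2$ of them are at distance at least $(h'-h)/2$ from one of the two values. Their distances from that value are covered by $k_0$ intervals $(\alpha l,l]$ with $l<h'-h$. For one of these intervals $\nu\ge m/(2k_0)$ and $j\le m$. Therefore
$$\Psi(h)+\Psi(h')\ge m\Big[\frac{\theta p(1-p)}{2k_0}-\frac{\theta^2}8\Big]=2c_1m .$$
Averaging over two independent samples gives $E\Psi(h)\ge c_1\mathcal R$, which proves Eq. (7).

*Growth.* Let $\Pi_T=\prod_{t<T}J_t\,\phi(u_{t+1},\xi_t)$. The strong law for bounded martingale differences gives
$$\liminf_{T\to\infty}T^{-1}\ln\Pi_T\ge(N-1)\gamma_- .\tag{8}$$
For any function $g\ge0$, change variables at fixed $\omega$ and then use the first part of Eq. (7):
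$$\int E_\omega\big[J\,\phi(F_\omega u,\xi)\,g(F_\omega u)\big]\,du\le\int g(u')\,du' .\tag{9}$$
We iterate this on the space of configurations modulo constants, with $g$ the indicator of $\{D\le e^{\gamma T}\}$. The result is
$$\int E\big[\Pi_T;\,D_T\le e^{\gamma T}\big]\,du_0\le C_N\,e^{(N-1)\gamma T}.$$

Let $\gamma<\gamma'<\gamma_-$. The set of initial conditions and realizations on which both $\Pi_T\ge e^{(N-1)\gamma'T}$ and $D_T\le e^{\gamma T}$ has measure summable in $T$. By the Borel–Cantelli lemma and Eq. (8), $D_T>e^{\gamma T}$ for all large $T$, almost everywhere. ∎

The theorem has three consequences.

First, every rank-weighted coupling other than the median of an odd sample has $\Lambda^->\Lambda_x$. This includes the partial mean field for all $2\le q\le N$. For $q=N$, Theorems 2 and 3 single out the median of an odd population as the only coupling of the form (3) for which the equivalence is exact.

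Second, for fixed $q$ the gap does not close as $N\to\infty$, whatever the weights. The sample lies in the top third of the population with probability tending to $3^{-q}$, and likewise in the bottom third. Hence $\mathcal R\ge c\,9^{-q}N$ for large $N$.

Third, for the sample median with $N\ge2q$ and $q$ large,
$$\gamma_-\ge p\ln\alpha+c\,q^{-1/2}.\tag{10}$$
To see this, count the sampled elements among the $\lceil N/2-N/\sqrt q\rceil$ largest. The count is hypergeometric, with mean at least $q/2-\sqrt q$ and variance at least $q/9$. A hypergeometric variable whose variance tends to infinity is asymptotically normal (Hájek 1960). So the count exceeds $q/2$ with probability at least $10^{-3}$ for large $q$, uniformly in $N\ge2q$. In that case the median lies in the range of these largest elements.

The same holds for the smallest elements, and therefore $\mathcal R\ge cN/\sqrt q$. Since $N^{-1}\ln N\le(2q)^{-1}\ln2q$, Eq. (10) follows.

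## VI. Autonomous systems with partial median coupling

We now show that Eq. (10) has the right order.

**Theorem 4.** *Let the field be the median of a random sample of size $q$, with $1\le q\le N$. There is a constant $C_0$, independent of $N$ and $q$, such that with*
$$\gamma_+=p\ln\alpha+C_0\,q^{-1/2}$$
*we have $\Lambda^+\le\lambda_f+\gamma_+$ almost surely for every $u_0$. Moreover, for each $\eta>0$ there is $A\ge1$, depending on $N$ and $q$ but not on $u_0$, such that*
$$P\big(D_t\le Ae^{(\gamma_++\eta)t}D_0\text{ for all }t\big)\ge1-\eta .\tag{11}$$

The idea is as follows. If the central part of the population contracted too slowly, many elements would accumulate near it from both sides. Those among them that are coupled several times in a row would then squeeze it at the faster rate $\alpha$ per step. The following lemma counts the elements that accumulate.

**Lemma.** *Let $\rho=\alpha^pe^\Delta$, and let $S_s=\sum_{k=1}^s\ln(a_k/\rho)$, with $a_k$ independent copies of $a^i_t$. Put*
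$$Z=\sum_{s\ge0}(1+s)^{1/4}e^{S_s}.$$
*There are constants $K\ge1$ and $c_0>0$ such that, for all small $\Delta>0$,*
$$P(Z\le Ke^\ell)\ge c_0\Delta\ell\quad(1\le\ell\le1/\Delta),\qquad E\ln^2Z\le C\Delta^{-6}.$$

*Proof.* We have
$$\psi(\theta):=\ln Ee^{\theta S_1}=-\Delta\theta+\tfrac12p(1-p)(\ln\alpha)^2\theta^2+O(\theta^3).$$
Thus $\psi$ has a positive zero $\kappa$ and a minimum point $\kappa_0$, both of order $\Delta$, and $\psi(\kappa_0)\le-c\Delta^2$. Subadditivity of the power $\kappa_0<1$ gives
$$EZ^{\kappa_0}\le\sum_s(1+s)e^{s\psi(\kappa_0)}\le C\Delta^{-4}.$$
Since $Z\ge1$, we have $\ln^2Z\le C\kappa_0^{-2}Z^{\kappa_0}$, and the moment bound follows.

Let $V(x)=P(\sup_sS_s\le x)$ for $x\ge0$. The steps are bounded, so optional stopping of the martingale $e^{\kappa S_s}$ gives
$$1-e^{-\kappa x}\le V(x)\le\kappa(x+C).$$
Put $X_s=\ell-S_s$, and let $\tau$ be the first time at which $X_s<0$. Let $\tilde P$ be the law tilted by $e^{\kappa_0S_s-s\psi(\kappa_0)}$. Under $\tilde P$ the steps are centered and bounded, with variance bounded below. On $\{\tau>s\}$ the density of $P$ with respect to $\tilde P$ up to time $s$ is at most $e^{\kappa_0X_s}\le e^{X_s/4}$. Hence
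$$E[e^{S_s};\tau=\infty]=e^\ell E\big[e^{-X_s}V(X_s);\tau>s\big]\le C\Delta e^\ell\,\tilde E\big[e^{-X_s/2};\tau>s\big].$$

Under $\tilde P$, the process $e^{-X_s/2}$ grows in conditional mean by a factor at least $1+c$ at each step, and it is bounded up to time $\tau$. Therefore
$$\tilde E\sum_{k\le s<\tau}e^{-X_s/2}\le C\tilde P(\tau>k)\le C\ell\,(1+k)^{-1/2}.$$
The last step is the gambler's ruin estimate. If $X$ is also stopped on exceeding $\sqrt k\ge\ell$, the upper exit has probability at most $C\ell/\sqrt k$, and the mean exit time is at most $C\ell\sqrt k$.

Using $(1+s)^{1/4}\le\sum_{k=0}^s(1+k)^{-3/4}$, we obtain
$$E[Z;\tau=\infty]\le C\Delta\ell e^\ell\sum_k(1+k)^{-5/4}\le C\Delta\ell e^\ell .$$
Also $P(\tau=\infty)=V(\ell)\ge c\Delta\ell$. Markov's inequality with a large $K$ completes the proof. ∎

*Proof of Theorem 4.* Since $D_t\le D_0$, bounded values of $q$ are covered by enlarging $C_0$. We assume that $q$ is large.

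*Step 1: contraction of quantiles.* Let $n=\lfloor N/2\rfloor$. Call the $n$ largest elements the upper group and the $n$ smallest the lower group. Give the elements of each group depths $1,\dots,n$, counted from the center outward. Let $I_t(j)$ be the closed interval between the two elements of depth $j$, and let $W_t(j)$ be its length.

Let $j_t$ be the largest depth of the one or two central members of the sample, counting the middle element of an odd population as depth $1$. Then $h_t\in I_t(j_t)$. Put
$$n_0=\lceil N/\sqrt q\rceil\ge\sqrt q,\qquad\zeta_t=\lceil j_t/n_0\rceil .$$
The event $j_t>j$ requires at least half the sample to lie among the $n-j$ largest elements or among the $n-j$ smallest. So the $\zeta_t$ are independent and identically distributed, and Hoeffding's inequality gives
$$P(\zeta_t>k)\le2e^{-2k^2}.\tag{12}$$

Suppose that $j\ge j_t$, and that in each group at least $j'+j_t$ of the $j$ innermost elements are coupled at time $t$. We claim that
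$$W_{t+1}(j')\le\alpha W_t(j).\tag{13}$$
Let $R$ be the right endpoint of $I_t(j)$, and put $R'=h_t+\alpha(R-h_t)$. The $n-j_t+1$ outermost elements of the lower group stay at or below $h_t\le R'$. The coupled elements just described in the upper group also end at or below $R'$. This makes at least $n+1+j'$ elements, so the right endpoint of $I_{t+1}(j')$ is at most $R'$. The left endpoint is treated in the same way, proving Eq. (13).

*Step 2: choice of constants.* Put $B=\lceil4/p\rceil$. By Eq. (12) we can fix an integer $r$, independent of $N$ and $q$, so large that
$$\beta:=3K\alpha^{(1-p)r-p}\le1,\qquad2\beta^8(r+1)\,Ee^{8\zeta_0}\le1 .\tag{14}$$
Set
$$\Delta=\frac{2B^rn_0}{c_0n},\qquad\rho=\alpha^pe^\Delta .$$
Then $\Delta$ is of order $q^{-1/2}$. For large $q$ the Lemma applies, $\rho<1$, and $q^{1/4}\le1/\Delta$.

*Step 3: comparison with independent walks.* Let $g_t$ be the length of the smallest interval containing $I_t(1)$ and $h_t$. Every element moves toward $h_t$, so this interval also contains $I_{t+1}(1)$. Thus
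$$W_{t+1}(1)\le g_t\le W_t(j_t).$$

Attach $n$ labels to each group, and one to the middle element if $N$ is odd. An element that stays in its group keeps its label. Elements entering a group take the vacated labels in a fixed order.

Let $d^k_t$ be the distance from the element with label $k$ to $I_t(1)$. For the rest of the proof, $a^k_t$ is the multiplier of that element. Then
$$d^k_{t+1}\le a^k_td^k_t+g_t .\tag{15}$$
For an element that keeps its label, this follows from Eq. (4). An element entering the upper group was at or below the right endpoint of $I_t(1)$, so its new distance is at most $g_t$. The lower group is symmetric, and the middle element has distance zero.

The labels are determined by the past, so the $a^k_t$ are independent. Extend them independently to negative times, put $g_{-1}=D_0$, and define
$$Z^k_t=\sum_{s\ge0}(1+s)^{1/4}\rho^{-s}a^k_{t-1}\cdots a^k_{t-s},\qquad M_t=\max_{-1\le s\le t}(1+t-s)^{-1/4}\rho^{-s}g_s .$$
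At a fixed time the $Z^k_t$ are independent copies of $Z$. Iterating Eq. (15) gives
$$d^k_t\le\rho^{t-1}M_{t-1}Z^k_t,\qquad W_t(1)\le\rho^{t-1}M_{t-1}.\tag{16}$$

Let $Z^*_t$ be the largest $Z^k_t$ among the sampled labels. The field lies in the range of the sample, so $g_t\le2\rho^{t-1}M_{t-1}Z^*_t$. Since $M_t\le\max\{\rho^{-t}g_t,M_{t-1}\}$, it follows that
$$M_t\le(2Z^*_t/\rho)\,M_{t-1}.\tag{17}$$

*Step 4: good times.* Let $Y_t=\max_{t-r\le s\le t}\zeta_s$. Call $t\ge r$ *good* if the following hold.

1. $Y_t\le q^{1/4}$.
2. At each time $t-r,\dots,t-1$, in each group, and for each $n_0\le j\le n$, at least $pj/2$ of the $j$ innermost elements are coupled.
3. In each group, and for each integer $1\le\ell\le q^{1/4}$, at least $B^rn_0\ell$ labels have $Z^k_{t-r}\le Ke^\ell$.

The expected count in condition 3 is at least $2B^rn_0\ell$, by the Lemma and the choice of $\Delta$. Equation (12), the binomial bound, and $n_0\ge\sqrt q$ show that each condition fails with probability at most $Ce^{-c\sqrt q}$.

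At a good time, condition 3 with $\ell=Y_t$ and Eq. (16) give
$$W_{t-r}(B^rn_0Y_t)\le3Ke^{Y_t}\rho^{t-r-1}M_{t-r-1}.$$
All the depths $j_{t-r},\dots,j_t$ are at most $n_0Y_t$. For $j'\ge n_0Y_t$ and $j=Bj'$, condition 2 supplies at least $2j'$ coupled elements in each group, which is enough for Eq. (13). Applying that equation $r$ times, we obtain
$$g_t\le W_t(n_0Y_t)\le\alpha^rW_{t-r}(B^rn_0Y_t).$$
Since $\rho\ge\alpha^p$, this yields $\rho^{-t}g_t\le\beta e^{Y_t}M_{t-r-1}$.

At other times we use Eq. (17) $r+1$ times. Define
$$\Xi_t=\beta^{-1}\prod_{s=t-r}^t(2Z^*_s/\rho)\ge1,$$
and let $\chi_t=1$ at good times and $\chi_t=\Xi_t$ otherwise. Then for every $t\ge r$,
$$\rho^{-t}g_t\le\chi_t\,\beta e^{Y_t}M_{t-r-1}.\tag{18}$$

*Step 5: growth rate.* Put $\Gamma_s=1$ for $-1\le s<r$, and for $t\ge r$ put
$$\Gamma_t=\beta e^{Y_t}\max_{-1\le s\le t-r-1}(t-r-s)^{-1/4}\,\Gamma_s .$$
Induction on Eq. (18) gives $\rho^{-t}g_t\le\rho^{-r}D_0\,\Gamma_t\prod_{s=r}^t\chi_s$. With Eq. (16), this implies
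$$D_t\le3\rho^{t-r-1}D_0\Big(\max_kZ^k_t\Big)\Big(\max_{s<t}\Gamma_s\Big)\prod_{s=r}^{t-1}\chi_s .\tag{19}$$

We estimate the three random factors. The first is stationary with an integrable logarithm, so it is subexponential.

For the second, $Y_t$ is independent of the $\Gamma_s$ with $s\le t-r-1$. Take eighth powers, bound the maximum by a sum, and use $\sum k^{-2}<2$ and Eq. (14). Induction gives $E\Gamma_t^8\le1$ for all $t$. By the Borel–Cantelli lemma, $\Gamma_t\le t$ for all large $t$.

For the third, the Cauchy–Schwarz inequality gives
$$\frac1T\sum_{t<T}\ln\chi_t\le\Big(\frac1T\sum_{t<T}\mathbf 1_{\{t\text{ not good}\}}\Big)^{1/2}\Big(\frac1T\sum_{t<T}\ln^2\Xi_t\Big)^{1/2}.$$
Conditions 1 and 2 are stationary functions of the independent inputs $(\xi_t,Q_t)$ numbered by rank. Condition 3 and $\Xi_t$ are stationary functions of those inputs numbered by label. The ergodic theorem applies to each sequence separately. The Lemma gives $E\ln^2\Xi_t\le Cq\Delta^{-6}\le Cq^4$. So the upper limit of the left side is at most $Cq^2e^{-c\sqrt q}$, which is below $q^{-1/2}$ for large $q$.

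Equation (19) now yields
$$\limsup_{t\to\infty}t^{-1}\ln D_t\le p\ln\alpha+\Delta+q^{-1/2}\le\gamma_+$$
for a suitable $C_0$. Each random sequence used in these estimates has a law independent of $u_0$, which proves Eq. (11). ∎

Combining Eq. (10) with Theorem 4 gives the sampling law. For all large $q$, all $N\ge2q$ and almost every initial perturbation, almost surely
$$c\,q^{-1/2}\le\Lambda^--\Lambda_x\le\Lambda^+-\Lambda_x\le C_0\,q^{-1/2}.\tag{20}$$

## VII. Systems of tent maps

We finally show that these bounds can decide synchronization far from the synchronized state. Let $f(x)=1-\mu|x|$ on $[-1,1]$, with $1<\mu\le2$, so that $\lambda_f=\ln\mu$. Assume that $0$ is not periodic, as is the case for $\mu=2$.

In this section $D_t$ is the diameter of the nonlinear state $x_t$ of Eq. (2). For the median with $q=N$ odd we take $\gamma_+=p\ln\alpha$; Eq. (11) then holds by Eq. (6).

**Theorem 5.** *(a) For any rank-weighted coupling with $\ln\mu+\gamma_->0$, and almost every initial state, $D_t$ almost surely does not tend to zero.*

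*(b) For median coupling with $\ln\mu+\gamma_+<0$, and every initial state, $D_t\to0$ almost surely.*

*Proof.* The interval spanned by $x_{t+1}$ lies in the image under $f$ of the interval spanned by $x_t$. Pulling back a point shows that, over any finite time, some orbit of $f$ stays in these intervals. Since $0$ is not periodic, for each $k$ there is $\delta>0$ such that visits of an orbit to $[-2\delta,2\delta]$ are more than $k$ steps apart.

(a) Put $\Omega=(N-1)(\ln\mu+\gamma_-)>0$. Choose $k$ with $N\ln2<k\Omega/4$, and take the corresponding $\delta$. In this part $C$ may depend on $N$ and $\delta$.

Suppose that $D_t\le\delta$ for $0\le t\le T$. Approximate the initial point of the orbit above by a grid of spacing $\delta\mu^{-T}$. Every $x^i_t$ is then within $2\delta$ of the orbit of one of $C\mu^T$ grid points. That orbit determines the signs of all the $x^i_t$, except at no more than $T/k+1$ times. Hence the sign pattern belongs to a deterministic list of at most $C\mu^T2^{NT/k}$ patterns.

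For a fixed pattern each step is injective, with Jacobian of modulus $\mu^NJ_t$. Define $\Pi_T$ as in Sec. V, applying $F_\omega$ to the vector of values $f(x^i_t)$. Iterating Eq. (9) on $[-1,1]^N$ gives
$$\int E\big[\mu^{NT}\Pi_T;\text{ the given pattern}\big]\,dx_0\le2^N .$$
Sum over the list. The set on which $D_t\le\delta$ for all $t\le T$ and
$$\ln\Pi_T\ge[(N-1)\gamma_--\Omega/4]\,T$$
has measure at most $Ce^{-\Omega T/2}$. By Eq. (8) the last inequality holds for all large $T$, almost everywhere. Therefore the event that $D_t\le\delta$ for all $t\ge0$ is null. Preimages of null sets are null, so the same is true from any later starting time.

(b) Choose $0<\eta<1/2$ with $\ln\mu+(1-2\eta)(\gamma_++\eta)<0$, and take $A$ from Eq. (11). We always have $D_{t+1}\le\mu D_t$.

Consider a block of $k$ steps that starts with $D_t\le\delta\mu^{-k}$. The population straddles $0$ at most once in the block. At all other steps $f$ is affine on the population, so Eq. (2) is a rescaled copy of Eq. (4). Apply Eq. (11) at the start of the block, and again just after the straddling step. With conditional probability at least $1-2\eta$,
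$$\ln(D_{t+k}/D_t)\le k\ln\mu+2\ln A+(k-1)(\gamma_++\eta).$$
Otherwise the left side is at most $k\ln\mu$.

For large $k$, these increments are dominated by those of a random walk with negative drift. So there is $\delta'>0$ such that every state with diameter at most $\delta'$ synchronizes with probability at least $1/2$.

The hypothesis also implies $\mu\alpha<1$. A fixed number of consecutive steps with all elements coupled therefore brings any state to diameter at most $\delta'$. The probability of synchronization is thus bounded below uniformly over all states, and Lévy's zero–one law shows that it equals one. ∎

The driven system synchronizes almost surely when $\Lambda_x<0$, because
$$|x^i_{t+1}-y_{t+1}|\le\mu a^i_t\,|x^i_t-y_t| .$$
When $\Lambda_x>0$ it fails to synchronize for almost every initial state. This is the proof of (a) applied to the pair $(x^i,y)$, with $J=a^i$ and $\phi=1$. The comparison with the autonomous systems is then as follows.

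| Field | Synchronizes almost surely if | Almost surely fails, for a.e. initial state, if |
|---|---|---|
| External drive | $\Lambda_x<0$ | $\Lambda_x>0$ |
| Median, $q=N$ odd | $\Lambda_x<0$ | $\Lambda_x>0$ |
| Sample median, $q$ large, $N\ge2q$ | $\Lambda_x<-C_0q^{-1/2}$ | $\Lambda_x>-cq^{-1/2}$ |

For the partial mean field with $q\ge2$, the region $-G/(N-1)<\Lambda_x<0$ is open and nonempty. In it the driven system synchronizes and the autonomous system does not.

## VIII. Conclusions

Under heterogeneous coupling, the single driven map gives the best possible stability of complete synchronization, in the sense of Theorem 1. Whether an autonomous system reaches this limit depends on its coupling function.

The median reaches it exactly, since coupling never moves an element across the median. Among symmetric rank-weighted functions of the whole population it is the only one that does. A field computed from part of the population pays for the fluctuations of its rank. For the sample median the cost is of exact order $q^{-1/2}$, so the sample size needed for a given accuracy does not grow with $N$.

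The results on exponents hold for any one-dimensional map along an orbit with finite $\lambda_f$. The nonlinear results are narrower: they are global for tent maps, and local for the full median with maps satisfying Eq. (5), including the logarithmic map. We have not determined a limiting constant in Eq. (20), or whether another function of $q$ sampled values can improve the order $q^{-1/2}$.
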